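\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Z boson decay to photon plus Kaluza-Klein graviton:\\
complete one-loop width and improved bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We recalculate the one-loop decay of a Z~boson to a photon and a
Kaluza-Klein graviton or gravi-scalar in the ADD model, keeping all three
spin-2 helicity amplitudes and the trace anomaly. The width is five to six
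times smaller than the published one, and is dominated by the spin-2 states.
With LHC data the branching ratio is below $2\times10^{-15}$, compared with
the existing bound of $10^{-11}$; adding supernova cooling gives
$6\times10^{-17}$. We also obtain the photon spectrum, and a limit on the
importance of the decay that is independent of the compactification.
\end{abstract}

\section{Introduction}

Nieves and Pal~\cite{NP} calculated the one-loop amplitude for a Z~boson to
decay to a photon and a massless graviton. In the ADD
model~\cite{ADD,AADD}, with $n$ extra dimensions on a torus of radius $R$,
the graviton is accompanied by Kaluza-Klein (KK) towers of spin-2 states and
gravi-scalars~\cite{GRW,HLZ}, which we denote collectively by $\cG$.
Allanach, Skittrall and Sridhar~\cite{ASS} gave a width for $Z\to\gamma\cG$,
in which the gravi-scalars dominate. Allanach and Skittrall~\cite{AS}
combined it with the limits on $R$ available in 2007 and found
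$\BR(Z\to\gamma\cG)\lesssim10^{-11}$. We know of no later calculation of the
width. Limits on $R$ have since improved, and inserting those of
ATLAS~\cite{ATLAS} into the same formula would give $8\times10^{-15}$.

In this paper we show that the formula itself has to be replaced. A massive
graviton has three independent helicity amplitudes, whereas
reference~\cite{ASS} uses the single form factor of the massless case. The
gravi-scalar amplitude also contains the trace anomaly, which is missing
from that reference and which cancels almost all of the remaining terms. The
corrected width is smaller by a factor of five to six for $2\le n\le6$, at
every value of $R$. With the ATLAS limits we obtain, at leading order,
\begin{equation}
\BR(Z\to\gamma\cG)<1.7\times10^{-15}.
\label{eq:main}
\end{equation}
Of the improvement on reference~\cite{AS}, a factor of about $1200$ is due to
newer data and a factor of about $5$ to the new width. We also find a
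different photon spectrum, and we bound the decay relative to continuum
graviton production for an arbitrary spectrum of spin-2 states.

The closest work on the underlying vertex is by Corian\`o, Delle Rose and
Serino~\cite{CDS}, who calculated the one-loop correlator of the
energy-momentum tensor with two neutral gauge bosons, including the anomaly,
following studies in QED~\cite{GM,ACD}. To our knowledge their result has not
been applied to this decay. We derive the helicity amplitudes independently,
in a form short enough to check by hand, and have not compared them term by
term with the form factors of reference~\cite{CDS}. The role of the anomaly
in gravi-scalar couplings is well known from the radion~\cite{GRW2}. We use
the background-field method~\cite{DDW} and the familiar separation of a loop
into scalar and spin-dependent parts~\cite{Str,BM}.

\section{Amplitudes for the process}

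At each KK level, of mass $m$, a spin-2 state couples to $T^{\mu\nu}$ with
strength $\kappa=\sqrt{8\pi G}$, where $G$ is Newton's constant. One scalar
couples to $T^\mu_{\ \mu}$ with strength $\kappa\sqrt{a_n}$, where~\cite{GRW}
\begin{equation}
a_n=\frac{n-1}{3(n+2)}=\frac13-\frac1{n+2}.
\label{eq:an}
\end{equation}
(This is the value for which the two exchanges add up to that of a
$(4+n)$-dimensional graviton.) As in references~\cite{ASS,AS}, the Standard
Model is minimally coupled to gravity. A curvature coupling of the Higgs
doublet would affect only the scalar amplitude.

We write $M=M_Z$, $D=(M^2-m^2)/2$, and $s_W,c_W$ for the sine and cosine of
the weak mixing angle. For a loop particle of mass $\mu$, in $d=4-2\delta$
dimensions, let $\Lambda=\mu^2-y(1-y)s-i0$ and $\cL=1/\delta-\ln\Lambda$,
with the usual constants absorbed into $1/\delta$. We need the functions
\begin{equation}
B(s)=\int_0^1\!dy\,\cL,\qquad
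\Pi(s)=\int_0^1\!dy\,(1-2y)^2\cL,\qquad
J(s)=\int_0^1\frac{dy}{\Lambda}.
\end{equation}
A subscript $Z$ denotes the value at $s=M^2$, and $\av{\cdots}$ denotes the
average over $m^2\le s\le M^2$.

For either photon helicity, we shall show that the amplitude to emit a
spin-2 state with helicity of magnitude $\lambda=2,1,0$ is, up to a phase,
$\kappa\alpha H_\lambda/(8\pi s_Wc_W)$, where
\begin{equation}
H_\lambda=\sum_f w_f\left[-2\cS_\lambda-\tfrac14\cY_\lambda\right]_{\mu=m_f}
+\left[(6c_W^2-1)\cS_\lambda+2c_W^2(\cY_\lambda+\cR_\lambda)\right]_{\mu=M_W}.
\label{eq:H}
\end{equation}
Here $w_f=N_cQ_f(T_{3f}-2Q_fs_W^2)$, and
\begin{gather}
\cS_2=-2\av{s(\Pi-\Pi_Z)},\qquad
\cS_1=-\sqrt2\,mM\av{\Pi-\Pi_Z},\notag\\
\cS_0=\sqrt{2/3}\,\av{(2s-m^2)(\Pi-\Pi_Z)},
\label{eq:S}\\
\cY_\lambda=8\nu_\lambda\av{B-B_Z},\qquad
\cR_\lambda=4D\nu_\lambda\av{J},\qquad
(\nu_2,\nu_1,\nu_0)=\Big(m^2,\frac{mM}{\sqrt2},-\frac{M^2}{\sqrt6}\Big).
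\label{eq:YR}
\end{gather}
For the gravi-scalar, $H_\lambda$ is replaced by $\sqrt{a_n}\,H_T$, where
\begin{equation}
H_T=\sum_fw_fT_f+2c_W^2T_W+(2c_W^2-1)T_\phi .
\label{eq:HT}
\end{equation}
With $X=2\av{B}-2B(m^2)$ and $Y=-8D\av{J}$, the fermion, W and charged
Goldstone terms are
\begin{align}
T_f&=-m_f^2\left(4X+\tfrac12Y\right)-\tfrac83D,\notag\\
T_W&=2M_W^2(2X+Y)-\tfrac12M^2Y+\tfrac{44}3D,\label{eq:T}\\
T_\phi&=(2M_W^2+m^2)X-\tfrac23D.\notag
\end{align}
The last term in each line is the anomaly.

\subsection{Reduction to determinants}

We use signature $(-+++)$ and the background-field Feynman gauge~\cite{DDW},
with the metric, the photon $A$ and the Z as backgrounds. In this gauge the
only vertex among these backgrounds that mixes the W with its Goldstone boson
is proportional to the Z field. It cannot occur just once in a closed loop,
so it does not contribute. The axial coupling of the Z to fermions drops out
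by charge conjugation. With minimal coupling there is no graviton--Higgs
mixing at tree level, and so no Higgs exchange graph at this order.

The relevant part of the effective action is therefore a sum of determinants
in abelian fields $\mathcal A=aA+bZ$. Writing $ab=e^2w/(2s_Wc_W)$, they are
\begin{equation}
\begin{array}{lll}
\text{Dirac fermion:}&-\tfrac12\Tr\ln\Delta_{1/2},&w=w_f,\\[2pt]
\text{W and ghosts:}&\Tr\ln\Delta_1-2\Tr\ln\Delta_0,\quad&w=2c_W^2,\\[2pt]
\text{Goldstone boson:}&\Tr\ln\Delta_0,&w=2c_W^2-1,
\end{array}
\label{eq:dets}
\end{equation}
with colour included in $w_f$. The operators are
\begin{equation}
\Delta_j=-(\nabla+i\mathcal A)^2+\mu^2-2i\Sigma[\mathcal F]+E_j,
\qquad (E_0,E_{1/2},E_1)=(0,\tfrac14\tr\Ric,\Ric),
\end{equation}
where $\mathcal F$ is the field strength of $\mathcal A$ and $\Ric$ is the
Ricci tensor. For an antisymmetric matrix $f$, $\Sigma[f]$ equals $0$,
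$\frac14f_{ab}\gamma^a\gamma^b$ and $f$ for spins $0$, $\frac12$ and $1$.

The trace of two or three $\Sigma$'s for a spinor is half that for a vector.
Let $\cS$ be the contribution of $\Tr\ln\Delta_0$, and let $\cY$ and $\cR$ be
the spin-dependent parts of $\Tr\ln\Delta_1$ without and with a Ricci vertex.
When the scalar curvature vanishes, $\Tr\ln\Delta_{1/2}$ gives
$4\cS+\frac12\cY$ and $\Tr\ln\Delta_1$ gives $4\cS+\cY+\cR$. Removing a factor
$\kappa ab/(16\pi^2)$ then gives equation~\eqref{eq:H}.

There are also reducible graphs containing $\gamma$--Z mixing. At virtuality
$s$, the two-point function of the determinants is that of the operator
$\frac12c(s)\sqrt{-g}\,F_{\mu\nu}Z^{\mu\nu}$, with $c=\Pi$ for the scalar part
and $c=-8B$ for the spin part. Mixing on the real photon leg therefore
vanishes. Mixing on the Z leg induces a photon field $-c(M^2)Z$, and so
subtracts the graviton vertex of this operator, evaluated with $c(M^2)$.

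\subsection{Spin-2 states}

Let $k_1,k_2,k_3$ be the incoming photon, Z and graviton momenta, so that
$k_1\cdot k_2=-k_1\cdot k_3=D$ and $k_2\cdot k_3=D+m^2$. The metric is
$\eta+2\kappa h\,e^{ik_3\cdot x}$, with $h$ transverse and traceless. We write
$a\wedge b=ab^T-ba^T$ and $f_i=k_i\wedge\ep_i$. Expanding $\Delta_j$ between
loop momenta $l$ and $l'$ gives, for $i=1,2$,
\begin{align}
V_i&=\ep_i\cdot(l+l')+2\Sigma[f_i],\qquad
V_{12}=2\ep_1\cdot\ep_2,\qquad V_{123}=-4\ep_1\cdot h\ep_2,\notag\\
V_3&=-2\,l\cdot hl-2\Sigma[k_3\wedge hl]-\delta_{j1}m^2h,\label{eq:V}\\
V_{i3}&=-2(h\ep_i)\cdot(l+l')-2\Sigma[k_3\wedge h\ep_i+hf_i+f_ih].\notag
\end{align}
With $P$ the scalar propagator, the trilinear term of $\Tr\ln\Delta_j$ is
\begin{equation}
\Tr\left[V_{123}P-V_{12}PV_3P-V_{13}PV_2P-V_{23}PV_1P+2V_3PV_2PV_1P\right].
\label{eq:graphs}
\end{equation}
The mixing graph adds $2c(M^2)\tau$, where $\tau=\tr(hf_1f_2)$.

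Let $\ep,\eb$ be null vectors orthogonal to all the momenta, with
$\ep\cdot\eb=1$, and let $e_L=(m/D)k_1-k_3/m$. The latter is a unit vector
with $e_L\cdot k_3=0$ and $e_L\cdot k_1=-e_L\cdot k_2=D/m$. We take
$\ep_1=\ep$; the other photon helicity follows by parity. Angular momentum
allows three configurations:
\begin{equation}
\begin{array}{c|c|c|c|c}
\lambda&\ep_2&h&N&\tau\\\hline
2&\ep&\eb\eb&1&-D\\
1&k_1&\eb e_L+e_L\eb&M/(\sqrt2D)&-D^2/m\\
0&\eb&2e_Le_L-\ep\eb-\eb\ep&1/\sqrt6&DM^2/m^2
\end{array}
\end{equation}
The factor $N$ normalises the polarisations and is applied at the end. For
$\lambda=1$ we have dropped a multiple of $k_2$ from the longitudinal Z
polarisation, using the gauge invariance of the determinants.

In the triangle we assign Feynman parameters $1-x-y$, $x$ and $y$ to the
lines $l$, $l+k_1$ and $l-k_3$, and put $l=L-xk_1+yk_3$. The substitution
$x=(1-y)(s-m^2)/(2D)$ turns the denominator into $L^2+\Lambda$ and the measure
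$\int dx\,dy$ into $\av{\int_0^1(1-y)\,dy}$. The loop integration is then the
replacement
\begin{equation}
1\to\frac1\Lambda,\qquad L^\mu L^\nu\to\frac{\cL}2\eta^{\mu\nu},\qquad
L^\mu L^\nu L^\rho L^\sigma\to\frac{\cK}4
(\eta^{\mu\nu}\eta^{\rho\sigma}+\eta^{\mu\rho}\eta^{\nu\sigma}
+\eta^{\mu\sigma}\eta^{\nu\rho}),
\label{eq:rules}
\end{equation}
where $\cK=-\Lambda(\cL+1)$. With $v=hl$, $n_1=2\ep\cdot L$ and
$n_2=\ep_2\cdot(2l+2k_1+k_2)$, the numerators, including both orientations,
are
\begin{align}
\cS:&\quad-4n_1n_2\,l\cdot v,\notag\\
\cY:&\quad-16\left\{(l\cdot v)\tr(f_1f_2)+n_1\,v\cdot f_2k_3
+n_2\,v\cdot f_1k_3+v\cdot[f_2,f_1]k_3\right\},\label{eq:num}\\
\cR:&\quad-8m^2\tau.\notag
\end{align}
Writing $K(s)=\int_0^1dy\,\cK$, the first four terms of
equation~\eqref{eq:graphs} sum to
\begin{align}
\cS:&\quad4(\ep_1\cdot h\ep_2)K_Z+2(\ep_1\cdot hk_2)(\ep_2\cdot k_2)\Pi_Z,\notag\\
\cY:&\quad8\left[(h\ep_1)\cdot f_2k_3+\tau\right]B_Z
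+8\left[(h\ep_2)\cdot f_1k_3+\tau\right]B(0).\label{eq:bub}
\end{align}
Integration by parts in $y$ gives the identities
\begin{equation}
K=K(0)+\tfrac12s\Pi,\qquad B=3\Pi+2s\Pi',\qquad sJ=4sB'+2B-2B(0).
\label{eq:id}
\end{equation}

We symmetrise each triangle integrand under $y\to1-y$, use
equation~\eqref{eq:id}, and remove $\Pi'$ and $B'$ by parts in $s$. For
$\lambda=2,1,0$ respectively, the scalar triangles are
\begin{align}
\int\!dx\,dy\,(-8\cK)&=-4K(0)-2\av{s\Pi},\notag\\
-\frac{8D}m\int\!dx\,dy\,[\cK-Dx(1-2y)\cL]
&=-\frac Dm\left[4K(0)+2m^2\av\Pi\right],\\
\int\!dx\,dy\left[8\cK-\frac{16D^2x^2}{m^2}\cL\right]
&=4K(0)+2\av{(2s-m^2)\Pi}-\frac{2DM^2}{m^2}\Pi_Z.\notag
\end{align}
Equation~\eqref{eq:bub} and the mixing term $2\tau\Pi_Z$ add, respectively,
\begin{equation}
4K(0)+(M^2+m^2)\Pi_Z,\qquad
\frac Dm\left[4K(0)+2m^2\Pi_Z\right],\qquad
-4K(0)-2M^2\Pi_Z+\frac{2DM^2}{m^2}\Pi_Z.
\end{equation}
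Since $\av s=(M^2+m^2)/2$, the sums, multiplied by $N$, are
equation~\eqref{eq:S}.

The spin-dependent triangles are
\begin{align}
\int\!dx\,dy\,16m^2\cL&=8m^2\av B,\notag\\
\frac{16D}m\int\!dx\,dy\left[(m^2-D)\cL-\frac{2D^2xy}\Lambda\right]
&=8mD\av B-\frac{8D^2}mB_Z,\\
\int\!dx\,dy\left[\frac{32D^2x(m^2+2Dx)}{m^2\Lambda}-16m^2\cL\right]
&=-8M^2\av B+U,\notag
\end{align}
where $U=(8D/m^2)[(M^2+m^2)B_Z-2DB(0)]$. Equation~\eqref{eq:bub} and the mixing
term $-16\tau B_Z$ add, respectively,
\begin{equation}
-8m^2B_Z,\qquad-8mDB_Z+\frac{8D^2}mB_Z,\qquad8M^2B_Z-U,
\end{equation}
which gives $\cY_\lambda$. Finally, the Ricci triangle is $-4m^2\tau\av J$, and
$N\tau=-D\nu_\lambda/m^2$, which gives $\cR_\lambda$. All divergences have
cancelled, and equation~\eqref{eq:YR} follows.

\subsection{Gravi-scalars}

We now take the metric $(1+2\kappa\sigma)\eta$, with $\sigma=e^{ik_3\cdot x}$,
and $\ep_2=\eb$. The basic quantity is $\Tr(\sigma\Delta_j^{-1})$, which is
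given by the second and last terms of equation~\eqref{eq:graphs} with $V_3=1$.
Its scalar and spin parts are
\begin{equation}
-2B(m^2)+4\int\!dx\,dy\,\cL=X,\qquad
8\tr(f_1f_2)\int\frac{dx\,dy}\Lambda=Y.
\end{equation}
Both are finite. Up to a similarity transformation, the variation of the
operator is
\begin{equation}
-2\sigma(\Delta_j-\mu^2)+m^2\sigma+\Omega+E_j,
\qquad \Ric=(2k_3k_3^T-m^2)\sigma,
\label{eq:weyl}
\end{equation}
where $\Omega$ is the term linear in the spin connection. In dimensional
regularisation the first term contributes $2\mu^2\Tr(\sigma\Delta_j^{-1})$. A
scalar therefore gives $(2\mu^2+m^2)X$.

For a spinor, the last three terms in equation~\eqref{eq:weyl} cancel in the
trace, because the massless Dirac operator is Weyl covariant. This leaves the
mass term of $T_f$. Since $m^2\sigma+E_{1/2}=-\frac12m^2\sigma$, it also shows
that $\Omega$ contributes $\frac12m^2(4X+\frac12Y)$ for a spinor. Every term
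containing $\Omega$ is a trace of $\Sigma$'s, so it contributes twice as much
for a vector. The Ricci vertex contributes
\begin{equation}
-6m^2X-m^2Y+16\,(k_3\cdot f_1f_2k_3)\int\frac{dx\,dy}\Lambda
=-6m^2X-(D+2m^2)Y,
\end{equation}
where we used $k_3\cdot f_1f_2k_3=D(D+m^2)$. For the W and its ghosts, the
last three terms in equation~\eqref{eq:weyl} thus give
\begin{equation}
m^2(2X+Y)+m^2\left(4X+\tfrac12Y\right)-6m^2X-(D+2m^2)Y=-\tfrac12M^2Y.
\end{equation}

It remains to include the mixing graph. The Weyl variation of
$\frac12\sqrt{-g}F_{\mu\nu}Z^{\mu\nu}$ gives the vertex $-(d-4)D$. This
vanishes in four dimensions, but it multiplies
$-c(M^2)=-b_0/\delta+\text{finite}$, leaving the anomaly $-2b_0D$. The pole
coefficients are $\frac13$ for the scalar part and $-8$ for the spin part.
Hence $b_0=\frac43$, $-\frac{22}3$ and $\frac13$ for the three lines of
equation~\eqref{eq:dets}, which are the standard $\beta$-function
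coefficients. This completes the derivation of equation~\eqref{eq:T}.

\subsection{Checks}

At $m=0$ we have $\cY_2=\cR_2=0$, and the series~\eqref{eq:series} below give
\begin{equation}
\frac{\cS_2}{4M^2}=\sum_{j\ge1}\frac{j!\,(j+1)!}{(2j+4)!}
\left(\frac{M^2}{\mu^2}\right)^{j}
=\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{x^2y(1-x-y)}{\mu^2/M^2-xy}.
\end{equation}
This reproduces the fermion loop of reference~\cite{NP}, equations (3.50) and
(3.51), including its normalisation.

Without the anomaly, $H_T$ should be proportional to the $Z\gamma$ amplitude
of a Higgs boson of mass $m$~\cite{CCF,BH}. In terms of the usual loop
functions $I_1=\mu^2X/(2D)$ and $I_2=-\mu^2Y/(16D)$, a fermion gives
$-8Dw_f(I_1-I_2)$. With $t_W=s_W/c_W$, the bosons give
\begin{equation}
4Dc_W^2\left\{\Big[5-t_W^2+(1-t_W^2)\frac{m^2}{2M_W^2}\Big]I_1
-4(3-t_W^2)I_2\right\}.
\end{equation}
These are the known combinations.

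Lastly, on a conserved source the helicity-0 tensor acts as
$[3(m/D)^2k_1k_1-\eta]/\sqrt6$. It follows that
\begin{equation}
H_T=-\sqrt6\,H_0\qquad\text{as }m\to0,
\label{eq:vdvz}
\end{equation}
which is the origin of the van Dam--Veltman--Zakharov
discontinuity~\cite{vDVZ}. The identities $sB'=\mu^2J-1$ and
$s^2\Pi'=2\mu^2[B-B(0)]-s/3$ give, at $m=0$,
\begin{equation}
\av{B-B_Z}=1-\mu^2\av J,\qquad-4\av{s(\Pi-\Pi_Z)}=2\mu^2X-\tfrac13M^2.
\end{equation}
Substitution shows that equation~\eqref{eq:vdvz} holds separately for each
line of equation~\eqref{eq:dets}, at any loop mass. This tests the spin-2 and
scalar calculations against each other. It fails if the anomaly is omitted.

\section{Width of the process}

We take $s_W^2=3/13\simeq0.231$, $M_W=c_WM$ and $m_t=172.6$~GeV, and neglect
the other fermion masses. The weights are then $25/13$ for the light fermions
together, $5/13$ for the top quark, $20/13$ for the W and $7/13$ for the
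Goldstone boson. We define
\begin{equation}
r=\frac{m^2}{M^2},\qquad\ell=\frac{1-r+r\ln r}{(1-r)^2},\qquad
H_i=\frac{M^2(1-r)}{13}\,\chi_i\quad(i=2,1,0,T).
\end{equation}
For a massless fermion $B-B_Z=3(\Pi-\Pi_Z)=\ln(M^2/s)$, so the light fermions
contribute
\begin{equation}
(\chi_2,\chi_1,\chi_0,\chi_T)_{\rm light}
=25\left(\frac{1-4r\ell}3,\ -\frac{\sqrt{2r}\,\ell}3,\
\frac{6\ell-2}{3\sqrt6},\ -\frac43\right).
\end{equation}
For the top quark and the W we use, with
$\beta_j=(j!)^2(s/\mu^2)^j/(2j+1)!$,
\begin{equation}
B-B(0)=\sum_{j\ge1}\frac{\beta_j}j,\qquad
\Pi-\Pi(0)=\sum_{j\ge1}\frac{\beta_j}{j(2j+3)},\qquad
\mu^2J=\sum_{j\ge0}\beta_j.
\label{eq:series}
\end{equation}
The ratio of successive terms is below $M^2/(4M_W^2)=0.325$. Adding all the
loops gives
\begin{equation}
\chi_2=u_2-\frac{100}3r\ell,\qquad
\chi_1=\sqrt{\frac r2}\Big(u_1-\frac{50}3\ell\Big),\qquad
\chi_0=\frac{50\ell-u_0}{\sqrt6},\qquad\chi_T=u_T,
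\label{eq:chi}
\end{equation}
where the power series $u_i$ are listed in table~\ref{tab:u}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrrr|}
\hline
&$1$&$r$&$r^2$&$r^3$&$r^4$&$r^5$\\\hline
$u_2$&9.10&39.48&4.93&0.95&0.21&0.05\\
$u_1$&40.20&4.97&0.95&0.21&0.05&0.01\\
$u_0$&56.15&5.62&1.02&0.22&0.05&0.01\\
$u_T$&6.15&$-9.32$&$-1.58$&$-0.32$&$-0.07$&$-0.02$\\\hline
\end{tabular}
\caption{Coefficients of the series in equation~\eqref{eq:chi}.}
\label{tab:u}
\end{table}

Summing over photon helicities, averaging over Z polarisations and including
the phase space factor $(1-r)/(16\pi M)$, the width to one KK level is
\begin{equation}
\Gamma_m=\frac{\alpha^2GM^3}{5760\pi^2}\left[F(r)+a_n(1-r)^3\chi_T^2\right],
\qquad F(r)=(1-r)^3(\chi_2^2+\chi_1^2+\chi_0^2).
\label{eq:level}
\end{equation}
There are $\pi^{n/2}(RM)^nr^{n/2-1}dr/\Gamma(n/2)$ levels in an interval $dr$.
The total width is therefore
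\begin{equation}
\Gamma_{\rm tot}=\frac{\alpha^2GM^{3+n}R^n\pi^{n/2}}{72\pi^2}\,
\frac{\Phi_n}{80\,\Gamma(n/2)},\qquad
\Phi_n=\int_0^1\!dr\,r^{n/2-1}\left[F+a_n(1-r)^3\chi_T^2\right].
\label{eq:width}
\end{equation}
The factor $\Phi_n/[80\,\Gamma(n/2)]$ replaces the square bracket in
equation~(1) of reference~\cite{AS}. Each term of $\Phi_n$ is one of the
moments $\mathcal M_p=\int_0^1dr\,r^{a-1}(1-r)^3\ell^{\,p}$, which are
\begin{align}
\mathcal M_0&=\frac6{a(a+1)(a+2)(a+3)},\notag\\
\mathcal M_1&=\frac2{a(a+1)(a+2)}-\frac1{(a+1)^2}+\frac1{(a+2)^2},\\
\mathcal M_2&=\frac1{a(a+1)}-\frac2{(a+1)^2}+2\sum_{j\ge2}\frac1{(a+j)^3}.\notag
\end{align}
These give table~\ref{tab:width}. The gravi-scalars supply about $0.5\%$ of
the width or less, whereas in references~\cite{ASS,AS} they supply more than
$95\%$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$&$\Phi_n$, spin 2&$\Phi_n$, spin 0&$\Phi_n/[80\,\Gamma(n/2)]$
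&Bracket of~\cite{AS}&Ratio&$C_n$\\\hline
2&83.3&0.42&1.05&5.1&4.9&$2.65\times10^{-11}$\\
3&44.7&0.20&0.634&3.65&5.8&$2.60\times10^{-12}$\\
4&26.9&0.10&0.337&1.96&5.8&$2.23\times10^{-13}$\\
5&17.4&0.05&0.164&0.92&5.6&$1.75\times10^{-14}$\\
6&11.8&0.02&0.074&0.40&5.4&$1.28\times10^{-15}$\\\hline
\end{tabular}
\caption{Sums over the KK towers, the ratio of the earlier width to ours, and
the coefficients in equation~\eqref{eq:BR}.}
\label{tab:width}
\end{table}

The earlier width can be seen to be inconsistent without repeating any loop
calculation. By equations~\eqref{eq:an} and~\eqref{eq:vdvz}, the ratio of
scalar to spin-2 emission cannot exceed $2(n-1)/(n+2)$ as $m\to0$. The
coefficients in reference~\cite{AS} give
\begin{equation}
\frac{330/4}{7\,(0.00088+0.27/12+21/144)}\,\frac{n-1}{n+2}
\simeq70\,\frac{n-1}{n+2}.
\end{equation}

We can also account for the scalar coefficient $330$. In reference~\cite{ASS}
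the trace of the $\gamma$--Z counterterm is taken in four dimensions
(equation~(4.13) there), so the anomaly is lost. The squared scalar coupling
defined there is also twice that of equation~\eqref{eq:an}. The anomaly
contributes $313/3$ to $\chi_T$, so omitting it changes $\chi_T(0)$ from $6.15$
to $-98.2$. Making both changes, we obtain $98.2^2/30\simeq321$ for this
coefficient, within $3\%$ of the published value.

\section{Existing bounds and bounds on Z~decay from LHC data}

Limits on the extra dimensions are usually quoted in terms of the scale
$M_D$, given by $M_D^{n+2}=1/(8\pi GR^n)$. Equation~\eqref{eq:width} becomes
\begin{equation}
\BR(Z\to\gamma\cG)=\frac{\alpha^2\pi^{n/2-3}\,\Phi_n}{46080\,\Gamma(n/2)}\,
\frac M{\Gamma_Z}\left(\frac M{M_D}\right)^{n+2}
\equiv C_n\left(\frac{1\ \text{TeV}}{M_D}\right)^{n+2}.
\label{eq:BR}
\end{equation}
The values of $C_n$ in table~\ref{tab:width} use $M=91.19$~GeV and
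$\Gamma_Z=2.4955$~GeV. Because one gauge boson is a real photon, we take
$\alpha^2=\alpha(0)\alpha(M)=1/(137\times128)$.

The strongest laboratory limits known to us for $2\le n\le6$ are from the
ATLAS monojet search with $139~\text{fb}^{-1}$~\cite{ATLAS}. For $n=2$ it gives
$M_D>11.2$~TeV, compared with $10.7$~TeV from CMS~\cite{CMS} and $6.6$~TeV
from tests of the inverse square law~\cite{MFS}. None of these limits depends
on the Z width calculated here. Table~\ref{tab:bounds} shows the resulting
bounds, the weakest of which is equation~\eqref{eq:main}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$&$M_D$ (TeV) $>$&Bound of~\cite{AS}&Earlier width, ATLAS limit
&This work\\\hline
2&11.2&$1\times10^{-11}$&$8\times10^{-15}$&{\boldmath$1.7\times10^{-15}$}\\
3&8.5&$6\times10^{-12}$&$3\times10^{-16}$&{\boldmath$5.9\times10^{-17}$}\\
4&7.1&$2\times10^{-12}$&$1\times10^{-17}$&{\boldmath$1.7\times10^{-18}$}\\
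5&6.4&$3\times10^{-13}$&$2\times10^{-19}$&{\boldmath$4.0\times10^{-20}$}\\
6&5.9&$3\times10^{-14}$&$5\times10^{-21}$&{\boldmath$8.7\times10^{-22}$}\\\hline
\end{tabular}
\caption{The ATLAS $95\%$ confidence limits on $M_D$~\cite{ATLAS}, and upper
bounds on $\BR(Z\to\gamma\cG)$. The last two columns use the same couplings
and the same limits on $M_D$.}
\label{tab:bounds}
\end{table}

For $n=2$, the cooling of SN~1987A requires $1/R\gtrsim0.6$~eV~\cite{HSS},
that is, $M_D\gtrsim38$~TeV. This gives $\BR\lesssim1.3\times10^{-17}$. If this
astrophysical limit is accepted, the weakest case becomes $n=3$, and
\begin{equation}
\BR(Z\to\gamma\cG)\lesssim6\times10^{-17}\qquad(2\le n\le6).
\end{equation}
Neutron star heating can give stronger limits~\cite{HR}, but they depend on
how the KK states decay. Any such limit may be inserted into
equation~\eqref{eq:BR}, with the same gain over the earlier formula.

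These are leading-order results. We have not calculated QCD or higher
electroweak corrections, or the effect of the light fermion masses, and we
expect them to change the width at roughly the ten per cent level. The
relative uncertainty in the scalar part is larger because of the cancellation
in $\chi_T$, but that part is too small to matter. Levels with $m<2$~GeV,
where quark loops are unreliable, carry less than $0.1\%$ of the calculated
width.

A sample of $6\times10^{12}$ Z~bosons, the size envisaged for FCC-ee, could have
contained about $60$ such decays according to reference~\cite{AS}. By
equation~\eqref{eq:main} the expected number is at most about $0.01$.

\section{Energy and angular profiles of the process}

In the Z rest frame the photon has energy $E=M(1-r)/2$. The normalised
spectrum is therefore
\begin{equation}
\frac1{\Gamma_{\rm tot}}\frac{d\Gamma}{dE}
=\frac{2\,r^{n/2-1}}{M\Phi_n}\left[F(r)+a_n(1-r)^3\chi_T^2\right].
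\end{equation}
A cut $E>E_{\min}$ changes the upper limit in equation~\eqref{eq:width} to
$1-2E_{\min}/M$. Values of $F$ are given in table~\ref{tab:F}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccccccc|}
\hline
$r$&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9\\\hline
$F(r)$&89&133&153&150&131&100&66&35&13&2\\\hline
\end{tabular}
\caption{The spin-2 profile defined in equation~\eqref{eq:level}.}
\label{tab:F}
\end{table}

As noted in reference~\cite{AS}, the spectrum is non-zero at $E=M/2$ only for
$n=2$. Its maximum, however, is no longer at that endpoint. For $n=2$ it lies
near $35$~GeV, and the endpoint value is about $60\%$ of the maximum. The mean
photon energies for $n=2$ to $n=6$ are $31$, $28$, $26$, $24$ and $22$~GeV.

In $e^+e^-\to Z\to\gamma\cG$, let $z$ be the cosine of the angle between the
photon and the beam. The Z is longitudinal with respect to the photon
direction only for $\lambda=1$, so the angular distribution at fixed energy is
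proportional to
\begin{equation}
(\chi_2^2+\chi_0^2+a_n\chi_T^2)(1+z^2)+2\chi_1^2(1-z^2).
\end{equation}
For soft photons the spin-2 part tends to a multiple of $1+z^2/13$, and
$\Gamma_m\propto E^3$. Both are as required for an electric dipole transition
from spin 1 to spin 2.

The same final state is produced without the resonance. For a single spin-2
state at centre-of-mass energy $M$, the tree-level cross section
is~\cite{GRW}
\begin{equation}
\frac{d\sigma_{\rm tree}}{dz}=\frac{\pi\alpha G}2\,
\frac{(1+r)(1+r^3)-3r(1-r)^2z^2-(1-r)^4z^4}{(1-r)(1-z^2)}.
\end{equation}
The numerator is concave in $z^2$ and equals $2r(1+r^2)\ge0$ at $z^2=1$. It is
therefore at least $(1-z^2)(1+r)(1+r^3)$, and
\begin{equation}
\sigma_{\rm tree}(|z|<z_0)\ge\pi\alpha Gz_0\,\frac{(1+r)(1+r^3)}{1-r}.
\end{equation}
The resonant cross section at the peak is
$\sigma_{\rm res}=12\pi\,\BR(Z\to e^+e^-)\,\Gamma_m/(M^2\Gamma_Z)$. Using the
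spin-2 part of equation~\eqref{eq:level} and $\BR(Z\to e^+e^-)=0.0336$, we
find
\begin{equation}
\frac{\sigma_{\rm res}}{\sigma_{\rm tree}(|z|<z_0)}
\le\frac{\alpha M\,\BR(Z\to e^+e^-)}{480\pi^2z_0\Gamma_Z}\,
\frac{(1-r)F(r)}{(1+r)(1+r^3)}<\frac{2.3\times10^{-4}}{z_0},
\label{eq:ratio}
\end{equation}
since the $r$-dependent factor has a maximum of about $109$, near $r=0.1$.

The gravitational coupling cancels in equation~\eqref{eq:ratio}, and the
bound holds mass by mass. It therefore holds, in every bin of photon energy,
for any collection of spin-2 states coupled to the Standard Model
energy-momentum tensor, whatever their masses and coupling strengths. In
particular it does not depend on the number, size or shape of the extra
dimensions. For $z_0=0.7$, there are more than $3000$ continuum events for
each Z~decay to a photon and a spin-2 state.

\section{Conclusions}

With all graviton helicities and the trace anomaly included, the one-loop
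width for $Z\to\gamma\cG$ in the toroidal ADD model is five to six times
smaller than previously calculated, and comes almost entirely from the spin-2
tower. For two to six extra dimensions, laboratory data limit the branching
ratio to $1.7\times10^{-15}$, and supernova cooling lowers this to about
$6\times10^{-17}$. The decay is thus out of reach of Tera-Z as well as Giga-Z
experiments. Changing the compactification would not make the spin-2 decay a
useful search channel, because the same states would be produced thousands of
times more often in the continuum, in the same data set.

\begin{thebibliography}{99}
\bibitem{NP} J.F.~Nieves and P.B.~Pal, \emph{Gravitational decay of the
Z-boson}, hep-ph/0509321.
\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys.\ Lett.\ B
\textbf{429} (1998) 263.
\bibitem{AADD} I.~Antoniadis, N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali,
Phys.\ Lett.\ B \textbf{436} (1998) 257.
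\bibitem{GRW} G.F.~Giudice, R.~Rattazzi and J.D.~Wells, Nucl.\ Phys.\ B
\textbf{544} (1999) 3.
\bibitem{HLZ} T.~Han, J.D.~Lykken and R.-J.~Zhang, Phys.\ Rev.\ D \textbf{59}
(1999) 105006.
\bibitem{ASS} B.C.~Allanach, J.P.~Skittrall and K.~Sridhar, \emph{Z boson
decay to photon plus Kaluza-Klein graviton in large extra dimensions},
arXiv:0705.1953.
\bibitem{AS} B.C.~Allanach and J.P.~Skittrall, \emph{Z boson decay to photon
plus Kaluza-Klein graviton: large extra dimensional bounds}, arXiv:0709.2929.
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ D \textbf{103} (2021) 112006.
\bibitem{CDS} C.~Corian\`o, L.~Delle Rose and M.~Serino, \emph{Gravity and the
neutral currents: effective interactions from the trace anomaly},
arXiv:1102.4558.
\bibitem{GM} M.~Giannotti and E.~Mottola, Phys.\ Rev.\ D \textbf{79} (2009)
045014.
\bibitem{ACD} R.~Armillis, C.~Corian\`o and L.~Delle Rose, Phys.\ Rev.\ D
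\textbf{81} (2010) 085001.
\bibitem{GRW2} G.F.~Giudice, R.~Rattazzi and J.D.~Wells, Nucl.\ Phys.\ B
\textbf{595} (2001) 250.
\bibitem{DDW} A.~Denner, G.~Weiglein and S.~Dittmaier, Nucl.\ Phys.\ B
\textbf{440} (1995) 95.
\bibitem{Str} M.J.~Strassler, Nucl.\ Phys.\ B \textbf{385} (1992) 145.
\bibitem{BM} Z.~Bern and A.G.~Morgan, Phys.\ Rev.\ D \textbf{49} (1994) 6155.
\bibitem{CCF} R.N.~Cahn, M.S.~Chanowitz and N.~Fleishon, Phys.\ Lett.\ B
\textbf{82} (1979) 113.
\bibitem{BH} L.~Bergstr\"om and G.~Hulth, Nucl.\ Phys.\ B \textbf{259} (1985)
137.
\bibitem{vDVZ} H.~van Dam and M.~Veltman, Nucl.\ Phys.\ B \textbf{22} (1970)
397; V.I.~Zakharov, JETP Lett.\ \textbf{12} (1970) 312.
\bibitem{CMS} CMS Collaboration, JHEP \textbf{11} (2021) 153.
\bibitem{MFS} J.~Murata, T.~Fujiie and S.~Suzuki, \emph{Short-range tests of
the gravitational inverse-square law}, arXiv:2605.18212.
\bibitem{HSS} E.~Hardy, A.~Sokolov and H.~Stubbs, \emph{Stellar cooling limits
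on KK gravitons and dark dimensions}, arXiv:2510.18975.
\bibitem{HR} S.~Hannestad and G.G.~Raffelt, \emph{Supernova and neutron-star
limits on large extra dimensions reexamined}, hep-ph/0304029.
\end{thebibliography}

\end{document}
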